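\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\mathfrak S}
\newcommand{\IS}{\mathscr S}
\newcommand{\n}{\mathfrak n}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

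\title[Imaginary Schur-Weyl duality in arbitrary type]{Imaginary Schur-Weyl duality in arbitrary Kac-Moody and super type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a cuspidal module of weight $\be$, with $(\be,\be)\le 0$, over a KLR algebra or quiver Hecke superalgebra of any symmetrizable type. We prove that $\End(L^{\circ n})$ is a Hecke algebra, a spin Hecke algebra or a nil-Coxeter algebra, and that the corresponding Schur algebra is a truncation of the imaginary Schur algebra of $L$. Imaginary Howe duality asserts that this truncation is a Morita equivalence. We show that it holds for all $n$ if and only if $(\be,\be)=0$. In affine type, including all super types, we classify the irreducible imaginary modules and compute the Hecke parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cuspidal modules}
Fix a symmetrizable generalized Cartan matrix with finite vertex set $I$, in which some vertices may be declared odd. Let $F$ be a field, of characteristic different from $2$ if an odd vertex is present. For $\al\in Q_+$, let $R_\al$ be the quiver Hecke superalgebra of \cite{KKT}, with any admissible polynomials $Q_{ij}$. When all vertices are even, this is the KLR algebra.

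A \emph{prefix weight} of an $R_\al$-module is the weight of an initial segment of one of its words. \emph{Suffix weights} are defined likewise. Let $\theta$ be a real linear function on the root lattice with $\theta(\al)=0$. A module is \emph{$\theta$-semicuspidal} if $\theta\le0$ on its prefix weights. An irreducible module is \emph{$\theta$-cuspidal} if $\theta<0$ on its prefix weights other than $0$ and $\al$, and \emph{cuspidal} if this holds for some $\theta$. We call $\theta$ \emph{generic} if it vanishes only on the rational multiples of $\al$.

In affine type, a convex preorder gives a generic $\theta$ with $\theta(\de)=0$ which is positive exactly on the roots $\succ\de$, see \cite{BKT}. The irreducible imaginary modules of Kleshchev and Muth \cite{KM1} are the irreducible $\theta$-semicuspidal modules, and their minuscule modules are cuspidal.

For a cuspidal module $L$ of weight $\be$, the \emph{imaginary tensor space} and the \emph{imaginary Schur algebra} are
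$$M_n:=L^{\circ n},\qquad \IS_n=\IS_n(L):=R_{n\be}/\operatorname{Ann}(M_n).$$
The main theorems of \cite{KM1} say that $\End(M_n)\cong F\Si_n$ and that $\IS_n$ is Morita equivalent to a classical Schur algebra. They assume that the type is untwisted affine, the preorder is balanced and $L$ is minuscule. Other preorders were treated in types ADE in \cite{McN,KM2}. Murata \cite{Mu2} covered all preorders and parameters in untwisted affine type, and found that Hecke algebras appear in type $A_\ell^{(1)}$. Kleshchev \cite{K} treated the superalgebras of type $A_{2\ell}^{(2)}$. Here we allow every type, every parity function and every cuspidal $L$ with $(\be,\be)\le 0$.

\subsection{Imaginary Schur-Weyl duality}
Write $|\be|\in\mathbb Z/2$ for the parity of $\be$. Let $a,b\in F$, with $a=0$ if $\be$ is odd. Define $H_n=H_n(a,b)$ by generators $\si_1,\dots,\si_{n-1}$ and relations
\begin{equation}\label{EH}
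\begin{gathered}
\si_k^2=a\si_k,\qquad \si_k\si_l=(-1)^{|\be|}\si_l\si_k\quad(|k-l|>1),\\
\si_k\si_{k+1}\si_k-b\si_k=\si_{k+1}\si_k\si_{k+1}-b\si_{k+1}.
\end{gathered}
\end{equation}
For a composition $\la\vDash n$, let $P^\la$ be the right $H_n$-module induced from the character $\si_k\mapsto a$ of the parabolic subalgebra $H_\la$. Put
$$S_n:=\End_{H_n}\Big(\bigoplus_{\la\vDash n}P^\la\Big).$$
In Section~\ref{SSW} we define divided power submodules $Z^\la\subseteq M_n$. Put $Z:=\bigoplus_{\la\vDash n}Z^\la$.

\medskip\noindent{\bf Theorem 1. (Imaginary Schur-Weyl Duality)}
{\em Let $L$ be cuspidal of weight $\be$, with $(\be,\be)\le0$. There are $a,b\in F$ such that, for all $n$:
\begin{enumerate}
\item[\rm(i)] $M_n$ is a projective $\IS_n$-module, and $\End_{\IS_n}(M_n)\cong H_n(a,b)$.
\item[\rm(ii)] $Z$ is a projective $\IS_n$-module, and $\End_{\IS_n}(Z)\cong S_n$.
\item[\rm(iii)] If $(\be,\be)<0$ then $a=b=0$. If $(\be,\be)=0$ then $b\ne0$.
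\end{enumerate}}
\medskip

Over the algebraic closure of $F$ there are therefore three cases.
\begin{itemize}
\item Let $\be$ be even and isotropic. Write $a=\kappa(1+t)$ and $b=\kappa^2t$. The elements $\kappa^{-1}\si_k-1$ are the standard generators of the Hecke algebra with parameter $t\neq 0$, and $S_n$ is Morita equivalent to the $t$-Schur algebra $S_t(n,n)$.
\item Let $\be$ be odd and isotropic. Then $H_n$ is Wang's spin Hecke algebra \cite{W} at a primitive eighth root of unity.
\item Let $(\be,\be)<0$. Then $H_n$ is the nil-Coxeter algebra or its odd analogue.
\end{itemize}

\subsection{Imaginary Howe duality}
Let $p(n)$ be the number of partitions of $n$. The next theorem gives the exact range of the Morita equivalence of \cite{KM1}.

\medskip\noindent{\bf Theorem 2. (Imaginary Howe Duality)}
{\em Let $L$ be cuspidal of weight $\be$.
\begin{enumerate}
\item[\rm(i)] If $(\be,\be)=0$, then for every $n$ the module $Z$ is a projective generator for $\IS_n$. The algebra $\IS_n$ has $p(n)$ irreducible modules, and
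$$\End_{H_n}(M_n)=\IS_n=\End_{S_n}(Z).$$
\item[\rm(ii)] If $(\be,\be)<0$, then for all large $n$ the module $Z$ is not a generator. So $\IS_n$ has more irreducible modules than $S_n$.
\end{enumerate}}
\medskip

In case (ii) the equality $\End_{H_n}(M_n)=\IS_n$ can fail already for $n=2$, see Example~\ref{Ex}. We do not decide whether it fails for every such $L$.

\subsection{Affine types}
In affine type choose the vertex $0$ as in \cite{Kac}, except that in type $A_{2\ell}^{(2)}$ we take the long end. For $i\in I':=I\setminus\{0\}=\{1,\dots,\ell\}$, let $d_i>0$ be minimal such that $d_i\de-\al_i$ is a root. If all vertices are even, let $r$ be the superscript in the name $X_N^{(r)}$ of the type. The remaining cases are as follows, with $B_2^{(1)}=C_2^{(1)}$ and $D_2^{(2)}=A_1^{(1)}$:
$$
\begin{array}{c|cccc}
\text{type}&A_{2\ell}^{(2)}&B_\ell^{(1)}&D_{\ell+1}^{(2)}&D_{\ell+1}^{(2)}\\
\text{odd vertices}&\text{short end}&\text{short vertex}&\text{both ends}&\text{one end}\\ \hline
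r&1&2&2&4
\end{array}
$$

\medskip\noindent{\bf Theorem 3. (Colors and Parameters)}
{\em Let the type be affine, and let $\theta$ be generic with $\theta(\de)=0$. There are $\theta$-cuspidal modules $L_i$ of weight $d_i\de$, for $i\in I'$, such that:
\begin{enumerate}
\item[\rm(i)] The modules $K_1\circ\dots\circ K_\ell$, where $n_i\ge 0$ and $K_i$ is an irreducible $\IS_{n_i}(L_i)$-module, are irreducible and pairwise non-isomorphic. Every irreducible $\theta$-semicuspidal module is one of them.
\item[\rm(ii)] Exclude type $A_\ell^{(1)}$ with all vertices even. If $r/d_i\le3$, the Hecke parameter $t$ of $L_i$ is a root of the $(r/d_i)$-th cyclotomic polynomial. If $r/d_i=4$, then $d_i\de$ is odd and $H_n$ is the spin Hecke algebra.
\end{enumerate}}
\medskip

In the excluded type, $t$ depends on the $Q_{ij}$ and is computed in \cite{Mu2}. For the superalgebras of type $A_{2\ell}^{(2)}$ we take the value $t=1$ from \cite{K}.

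\subsection{Structure of the paper}
Section~\ref{SPrel} collects preliminaries. Section~\ref{SSW} proves Theorem 1, apart from the inequality $b\neq0$. The use of Gelfand-Graev words there comes from \cite{KM1}, which follows \cite{BDK}. Section~\ref{SRefl} compares tensor spaces under reflections. Section~\ref{SHowe} proves Theorems 2(i) and 3(i), and shows that $b\ne0$. Theorem 3(ii) is proved in Section~\ref{SPar}, and Theorem 2(ii) in Section~\ref{SNeg}.

\section{Preliminaries}\label{SPrel}

\subsection{Quiver Hecke superalgebras}
A vertex $i$ may be odd only if $\langle\al_j,\al_i^\vee\rangle$ is even for all $j$. In that case $Q_{ij}(u,v)$ is even in $u$. The algebra $R_\al$ has generators $1_\bi$, $y_k$, $\psi_k$ with the usual KLR degrees. The parities of $y_k1_\bi$ and $\psi_k1_\bi$ are $|i_k|$ and $|i_k||i_{k+1}|$. Generators on disjoint sets of strands supercommute. On $1_\bi$, with $\epsilon=(-1)^{|i_k||i_{k+1}|}$, we have
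$$\psi_ky_{k+1}-\epsilon y_k\psi_k=y_{k+1}\psi_k-\epsilon\psi_ky_k=\de_{i_k,i_{k+1}},\qquad \psi_k^2=Q_{i_ki_{k+1}}(y_k,y_{k+1}).$$
The difference $\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k$ is a polynomial in the $y$'s, which vanishes unless $i_k=i_{k+2}\ne i_{k+1}$. See \cite{KKT,KKO} for the full definition and the basis theorem, and \cite[Proposition 4.5]{KKO} for the Mackey Theorem.

Modules are finite dimensional graded supermodules, apart from a few auxiliary modules. Homomorphisms and $\simeq$ refer to the underlying ordinary modules. Endomorphisms of left modules act on the right. We abbreviate $\Res_{\zeta,\al-\zeta}$ to $\Res_\zeta$, and write $\equiv$ for equality modulo terms with fewer crossings.

\begin{Lemma}\label{LSign}
{\rm(i)} Let $\psi$ be a reduced product of crossings which permutes consecutive blocks of strands of given weights. The signs of its components $\psi1_\bi$ can be chosen so that $\psi x\equiv(-1)^{|\psi||x|}x'\psi$ whenever $x$ is supported on one block and $x'$ is its translate.

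{\rm(ii)} $W\circ V\simeq\Coind(V\boxtimes W)$.
\end{Lemma}

\begin{proof}
(i) For a dot this follows from the relations. For crossings, take Clifford generators $c_k$ with $c_k^2=1$. Assign $c_k-c_{k+1}$ to a crossing of the $k$th and $(k+1)$st odd strands, and $1$ to every other crossing. These elements satisfy the braid relations and commute with the same signs as the crossings. So they compute the sign by which two reduced expressions differ. Choose the signs so that all $\psi1_\bi$ receive the same Clifford element. Conjugation by it permutes the $c_k$ and multiplies them by $(-1)^{|\psi|}$, which gives the claim.

(ii) We argue as in \cite{LV}. By (i), the top Mackey quotient gives a map $W\circ V\to\Coind(V\boxtimes W)$. Given $\sum\psi_w\otimes u_w\ne0$, choose a longest shuffle $w$ with $u_w\ne0$ and complete it to the top shuffle. This produces the top coefficient $\pm u_w$. So the map is injective, and the dimensions agree.
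\end{proof}

The algebra $R_{m\al_i}$ is a nil-Hecke or odd nil-Hecke algebra \cite{KL,EKL}. It has one irreducible module $L(i^m)$, of dimension $m!$. It has a full idempotent $f_{i,m}$ with $f_{i,m}V=\psi_{w_0}V$ for all modules $V$. The corner algebra is \emph{connected}: it is non-negatively graded with degree zero part $F$. For a word $\bi=i_1^{m_1}\cdots i_h^{m_h}$ divided into blocks, put $f_\bi:=f_{i_1,m_1}\otimes\dots\otimes f_{i_h,m_h}$.

\subsection{Characters and extremal words}
Let $\n$ be the positive part of the ordinary Kac-Moody algebra, with generators $e_i$, and let $U:=U(\n)$. We use the categorification theorem \cite[Corollary 10.3]{KKO}, due to Khovanov and Lauda in the even case, in the following form. The irreducible modules are absolutely irreducible as ordinary modules, and their characters
$$e_{i_1}\cdots e_{i_d}\mapsto\dim 1_\bi V$$
form a basis of $U_\al^*$. Induction corresponds to the shuffle product. The graded dual of an irreducible module has the same ungraded character. So every irreducible module has a shift whose graded character $\ch_q$ is bar-invariant.

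The next lemma is a basic principle of the theory of KLR polytopes \cite{TW}.

\begin{Lemma}\label{LVertex}
Let $\zeta$ be a vertex of the convex hull of the prefix weights of $V$. Then $1_{\zeta,\al-\zeta}R_\al1_{\zeta,\al-\zeta}$ acts on $\Res_\zeta V$ through $R_\zeta\otimes R_{\al-\zeta}$. In particular, the non-zero restrictions of distinct composition factors of $V$ are irreducible and distinct.
\end{Lemma}

\begin{proof}
Every other Mackey term factors through an idempotent $1_{\zeta-\eta,\eta,\eta,\al-\zeta-\eta}$ with $\eta\ne0$. This idempotent kills $V$, since $\zeta\pm\eta$ are not both prefix weights.
\end{proof}

Let $\eps_i(V)$ be the largest $m$ such that a word of $V$ ends in $i^m$. Define $\eps_i^*(V)$ using beginnings of words. Then $\al-\eps_i(V)\al_i$ and $\eps_i^*(V)\al_i$ are vertices. Decompose $\n=\n_+\oplus\n_0\oplus\n_-$ according to the sign of $\theta$.

\begin{Corollary}\label{CSpan}
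Each of the conditions $\eps_i\le m$, $\eps_i^*\le m$ and $\theta$-semicuspidality defines a subspace of $U_\al^*$ spanned by irreducible characters. The last of these is the annihilator of $\n_+U$, and restricts isomorphically to $U(\n_0)_\al^*$.
\end{Corollary}

\begin{proof}
Take a linear combination of irreducible characters, and let $V$ be the direct sum of the modules involved. By Lemma~\ref{LVertex}, every vertex for $V$ is a prefix weight of a word with non-zero coefficient in the combination. This proves the first claim. By the PBW theorem, $(\n_+U)_\al=\sum_{\theta(\zeta)>0}U_\zeta U_{\al-\zeta}$, and $U(\n_0)_\al$ is a complement to it.
\end{proof}

A word $\bi=i_1^{m_1}\cdots i_h^{m_h}$ of $V$ is \emph{extremal} if, for each $s$, no word of $V$ ends in $i_s^{m_s+1}i_{s+1}^{m_{s+1}}\cdots i_h^{m_h}$. Applying Lemma~\ref{LVertex} repeatedly, we get:
\begin{equation}\label{EExt}
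f_\bi R_\al f_\bi\ \text{acts on}\ f_\bi V\ \text{through a connected algebra.}
\end{equation}
In particular $\dim f_\bi V=1$ if $V$ is irreducible.

\section{Imaginary Schur-Weyl duality}\label{SSW}

\subsection{Gelfand-Graev idempotents}
Let $L$ be $\theta$-cuspidal of weight $\be$, with $(\be,\be)\le0$. Fix an extremal word $\bi=i_1^{m_1}\cdots i_h^{m_h}$ of $L$, and put
$$\bi^{\{n\}}:=i_1^{nm_1}\cdots i_h^{nm_h},\quad \ga_n:=f_{\bi^{\{n\}}},\quad\ga_\la:=\ga_{\la_1}\otimes\ga_{\la_2}\otimes\cdots,\quad\om:=(1^n).$$
Consider a shuffle of $n$ words of $L$. By cuspidality, a prefix on which $\theta$ vanishes consists of whole words. If the shuffle equals $\bi^{\{n\}}$, then descending induction on $s$ shows that each word has exactly $m_s$ letters in the $s$th block. Counting shuffles, we get for subquotients $V_j$ of $M_{\mu_j}$:
\begin{equation}\label{ECount}
\dim\ga_\la(V_1\circ V_2\circ\cdots)=\sum_A\prod_j\dim\ga_{A_j}V_j.
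\end{equation}
Here $A$ runs over the non-negative integer matrices with row sums $\la$ and column sums $\mu$, and $A_j$ is the $j$th column. In particular $\dim\ga_\la M_n=|\Si_n:\Si_\la|$.

\subsection{Endomorphisms of the tensor space}
Let $v$ span $\ga_1L$. We may assume that $v$ is even. Put $v_n:=v^{\otimes n}$. Let $\si_1$ be a reduced product of crossings which exchanges the two halves of the word $\bi\bi$. Let $\si_k$ be its translate to the $k$th and $(k+1)$st copies in $\bi^n$. It has degree $-(\be,\be)\ge0$ and parity $|\be|$. For $w\in\Si_n$ define $\si_w$ using a reduced expression.

A crossing of two strands with equal letters passes through any third strand without a correction term. Hence $\si_k$ preserves $\ga_\om M_n$. By the basis theorem and (\ref{ECount}), the vectors $\si_wv_n$ form a basis of $\ga_\om M_n$. Also $\si_1\si_2\si_1\equiv\si_2\si_1\si_2$, by Lemma~\ref{LSign}(i) for the even element $\si_1\si_2$.

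\begin{Proposition}\label{PEnd}
Evaluation at $v_n$ is a bijection from $H:=\End(M_n)$ to $\ga_\om M_n$. Moreover $\IS_n\ga_\om\simeq M_n$, via $x\mapsto xv_n$.
\end{Proposition}

\begin{proof}
The Mackey filtration of $\Res_{\be,\dots,\be}M_n$ has $n!$ factors, all $\simeq L^{\boxtimes n}$. By (\ref{EExt}), $(\ga_1R_\be\ga_1)^{\otimes n}$ acts on $\ga_\om M_n$ through a connected algebra. An element of positive degree maps $\si_wv_n$ into the span of the $\si_uv_n$ with $u$ shorter than $w$. None of these has larger degree than $\si_wv_n$, so the element acts as zero. Thus the restriction is semisimple, and Frobenius reciprocity gives the first claim. If $x\in\IS_n\ga_\om$ kills $v_n$, it kills $v_nH=\ga_\om M_n$, so $x=0$.
\end{proof}

We identify $H$ with $\ga_\om\IS_n\ga_\om$, so that $(xv_n)\si_k=x\si_kv_n$. Then $H$ has the basis $\{\si_w\}$. By the filtration by crossings, a product of $j$ generators is $\pm\si_w$ plus shorter terms if it is reduced. Otherwise it is a combination of basis elements of length less than $j$.

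\subsection{Divided powers}
Let $g_n$ span the line $\ga_nM_n$, and define $a\in F$ by $g_2\si_1=ag_2$. Put
$$Z_n:=R_{n\be}g_n,\qquad Z^\la:=Z_{\la_1}\circ Z_{\la_2}\circ\cdots\subseteq M_n.$$
The module $Z^\la$ is generated by $g_\la:=g_{\la_1}\otimes g_{\la_2}\otimes\cdots$. By (\ref{ECount}) we have $g_n\in Z^\mu$ for all $\mu$. Taking $\mu=(1,\dots,1,2,1,\dots,1)$, we see that $\si_k$ acts on $Z^\la$ by $a$ whenever $s_k\in\Si_\la$.

Let $D_\la$ be the set of shortest representatives of $\Si_\la\backslash\Si_n$. By the Mackey Theorem, the restriction of $M_n$ to the parabolic subalgebra for $\la$ is $\sum_{d\in D_\la}(M_{\la_1}\boxtimes M_{\la_2}\boxtimes\cdots)\si_d$. So $\ga_\la M_n$ has the basis $\{g_\la\si_d\mid d\in D_\la\}$. As in Proposition~\ref{PEnd}, it follows that
\begin{equation}\label{EPerm}
\ga_\la M_n\simeq P^\la,\qquad \IS_n\ga_\la\simeq Z^\la.
\end{equation}
For the moment $P^\la$ denotes the induced module over $H$.

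\begin{Lemma}\label{LSurj}
The restriction of $Z_n$ to the parabolic subalgebra for $\nu\vDash n$ maps onto $Z_{\nu_1}\boxtimes Z_{\nu_2}\boxtimes\cdots$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{LSign}(ii), $Z_n$ embeds in the module coinduced from this outer product. Let $Y$ be the image of the adjoint map. Then $Z_n\subseteq\Coind Y$, so $\bi^{\{n\}}$ is a word of $\Coind Y$. By the description of shuffles above, $\ga_\nu Y\neq0$. So $Y$ contains the generator $g_\nu$.
\end{proof}

\begin{Theorem}\label{TSchur}
We have $\ga_\la\IS_n\ga_\mu=\Hom_H(P^\mu,P^\la)$, and this space has dimension $N_{\la\mu}:=|\Si_\la\backslash\Si_n/\Si_\mu|$.
\end{Theorem}

\begin{proof}
The left side is isomorphic to $\ga_\la Z^\mu$. By (\ref{ECount}) and Lemma~\ref{LSurj}, its dimension is at least $N_{\la\mu}$. It is contained in the right side, which is the space of $x\in P^\la$ with $x\si_k=ax$ for all $s_k\in\Si_\mu$.

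Let $g_\la\si_d$ be a longest term of such an $x$. Suppose that $d<ds_k\in D_\la$ for some $s_k\in\Si_\mu$. Then $g_\la\si_{ds_k}$ occurs in $x\si_k$ but not in $ax$, which is absurd. So $d$ is the longest element of $D_\la$ in its double coset. Hence $x$ is determined by its coefficients at these $N_{\la\mu}$ elements.
\end{proof}

\begin{Theorem}\label{TRel}
There is $b\in F$ such that $H\cong H_n(a,b)$ for all $n$.
\end{Theorem}

\begin{proof}
Up to sign, $\si_1$ factors through the word $\bi^{\{2\}}$. So $\si_1v_2\in Z_2$, and $\si_1^2=a\si_1$.

Let $n=3$. By Theorem~\ref{TSchur} and its proof, $\ga_\om Z_3$ is spanned by $Xv_3$ for an element $X\in H$ with leading term $\si_1\si_2\si_1\equiv\si_2\si_1\si_2$. We have $X\si_k=aX$. The solutions of $x\si_k=ax$ form a space of dimension $3$, which must be $H\si_k$. Lemma~\ref{LSurj} for $\nu=(2,1)$ and $(1,2)$ shows that also $\si_kX=aX$.

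Write $X=\si_1\si_2\si_1+c\,\si_2\si_1-b\si_1$. The equation $\si_1X=aX$ forces $c=0$. In the same way $X=\si_2\si_1\si_2-b'\si_2$. Now $\si_2X=X\si_1$ reads
$$\si_2\si_1\si_2\si_1-b\,\si_2\si_1=\si_2\si_1\si_2\si_1-b'\si_2\si_1,$$
so $b=b'$. These relations persist after translation, and distant generators supercommute. Thus (\ref{EH}) holds in $H$. The algebra $H_n(a,b)$ is spanned by the $n!$ elements $\si_w$, so it maps isomorphically to $H$.
\end{proof}

This proves Theorem 1(i),(ii). Comparing degrees and parities in (\ref{EH}), we see that $a=b=0$ if $(\be,\be)<0$, and that $a=0$ if $\be$ is odd.

\section{Reflections}\label{SRefl}

The bijection constructed here is Saito's crystal reflection. For KLR algebras it lifts to monoidal functors \cite{Ka,KKOP,Mu1}. We need less, and obtain it for superalgebras too. Fix $i\in I$.

\begin{Lemma}\label{LJump}
{\rm(i)} An irreducible $R_\al$-module $K$ satisfies $\eps_i(K)+\eps_i^*(K)\ge\langle\al,\al_i^\vee\rangle$.

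{\rm(ii)} Suppose that $\eps_i(K)=0$ and $k\ge\eps_i^*(K)$. Put $m:=k-\langle\al,\al_i^\vee\rangle$. There is a unique irreducible $\hat K$ with $\eps_i^*(\hat K)=k$, $\eps_i(\hat K)=m$ and $\Res_\al\hat K\simeq K\boxtimes L(i^m)$.
\end{Lemma}

\begin{proof}
The space $Y:=U/e_i^{k+1}U$ is a parabolic Verma module. It is integrable for an $\mathfrak{sl}_2$ whose lowering operator is right multiplication by $e_i$, and $Y_\al$ has weight $k-\langle\al,\al_i^\vee\rangle$. By Corollary~\ref{CSpan}, the number of irreducibles of weight $\al+j\al_i$ with $\eps_i^*\le k$ and $\eps_i=j$ is $\dim(Ye_i^j/Ye_i^{j+1})_{\al+j\al_i}$. This number is constant for $0\le j\le k-\langle\al,\al_i^\vee\rangle$, and zero for larger $j$.

The vanishing gives (i). By Lemma~\ref{LVertex}, restriction maps the irreducibles counted for $j=m$ injectively to those counted for $j=0$. So this map is bijective. Finally, (i) forces $\eps^*_i(\hat K)=k$.
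\end{proof}

Define $K^\sharp$, of weight $s_i\al$, by $\Res_{k\al_i}\hat K\simeq L(i^k)\boxtimes K^\sharp$.

\begin{Proposition}\label{PRefl}
The map $K\mapsto K^\sharp$ is a well-defined bijection from the irreducibles with $\eps_i=0$ to those with $\eps_i^*=0$. Moreover:
\begin{enumerate}
\item[\rm(i)] It matches the composition factors of $K_1\circ\dots\circ K_n$ and $K_1^\sharp\circ\dots\circ K_n^\sharp$, with multiplicities. The endomorphism algebras are isomorphic, compatibly with inserting even endomorphisms of consecutive factors.
\item[\rm(ii)] If $\theta(\al_i)<0$, it restricts to a bijection from the irreducible $\theta$-(semi)cuspidal modules to the irreducible $(\theta\circ s_i)$-(semi)cuspidal modules.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\hat V:=\hat K_1\circ\dots\circ\hat K_n$, with $k:=\eps_i^*(\hat V)$ and $m:=\eps_i(\hat V)$. Its weight pairs with $\al_i^\vee$ to $k+m$. By Lemma~\ref{LJump}(i), \emph{every} composition factor of $\hat V$ has $\eps_i^*=k$ and $\eps_i=m$. By the Mackey Theorem, the two corresponding restrictions of $\hat V$ are
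$$(K_1\circ\dots\circ K_n)\boxtimes L(i^m)\qquad\text{and}\qquad L(i^k)\boxtimes(K_1^\sharp\circ\dots\circ K_n^\sharp).$$
By Lemma~\ref{LVertex}, both are truncations by full idempotents of the algebra acting faithfully on $\hat V$. So both preserve composition series and endomorphism algebras.

The same argument shows that $\hat K\circ L(i)$ is irreducible. It is the module attached to $K$ and $k+1$, and it gives the same $K^\sharp$. Hence $K^\sharp$ does not depend on $k$, and the mirror construction is inverse to it. The Mackey isomorphisms above are given by unshuffling diagrams. These have only one reduced expression up to commutations, so the isomorphisms are associative up to sign. This proves (i).

For (ii), note that a $\theta$-semicuspidal $K$ has $\eps_i(K)=0$. Let $\eta$ be a suffix weight of $K^\sharp$, and hence of $\hat K$. Apply Lemma~\ref{LJump}(i) to the first factor of the corresponding restriction of $\hat K$. It shows that $\eta+j\al_i$ is a suffix weight of $\hat K$ for some $j\ge m-\langle\eta,\al_i^\vee\rangle$. As $\hat K$ is a quotient of $K\circ L(i^m)$, we get $s_i\eta=\eta'-c\al_i$, where $c\ge0$ and $\eta'$ is a suffix weight of $K$. Thus $\theta(s_i\eta)\ge\theta(\eta')\ge0$. If $K$ is cuspidal, equality forces $s_i\eta\in\{0,\al\}$. The inverse map is treated symmetrically.
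\end{proof}

\begin{Corollary}\label{CFund}
A cuspidal module of weight $\be$ with $(\be,\be)\le0$ can be carried by the maps $\sharp$ and their inverses to a cuspidal module whose weight $\be'$ has connected support and satisfies $(\be',\al_i)\le0$ for all $i$.
\end{Corollary}

\begin{proof}
Cuspidality is an open condition on $\theta$, so we may take $\theta$ generic. Then $\theta(\al_i)\ne0$ for all $i$. If $(\be,\al_i)>0$, reflecting at $i$ lowers the height. At the end $U(\n_0)_{\be'}\ne0$, so $\be'$ is proportional to a root.
\end{proof}

\section{Imaginary Howe duality}\label{SHowe}

\subsection{Reduction to one color}
Let the type be affine, and let $\theta(\de)=0$ with $\theta$ generic. Reflections at vertices of $I'$ make $\theta$ \emph{balanced}, meaning that $\theta(\al_j)>0$ for all $j\in I'$. By Proposition~\ref{PRefl} it suffices to prove Theorem 3(i) in this case, so we assume it.

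We recall from \cite[Chapters 6--8]{Kac} that the real roots are the $\al+kd_\al\de$, with $\al$ in the finite root system on $I'$ and $d_{\al_j}=d_j$. In type $A_{2\ell}^{(2)}$ one must add the roots $2\al+(2k+1)\de$ with $\al$ short. The Lie algebra $\n_0$ is abelian, with basis
$$x_{j,k}:=[e_{k\de-\al_j},e_j]\qquad(j\in I',\ k>0,\ d_j\mid k).$$

A semicuspidal module has \emph{color $i$} if none of its words ends in a letter $j\in I'\setminus\{i\}$. By the PBW theorem, the weight $n\de-\al_j$ part of $U/\n_+U$ is spanned by the spaces $U(\n_0)e_{k\de-\al_j}$. Also $e_{k\de-\al_j}e_j\in x_{j,k}+\n_+U$. So the image of $Ue_j$ in $U(\n_0)$ is the ideal generated by the $x_{j,k}$.

By Corollary~\ref{CSpan}, the irreducible characters of color $i$ therefore form a basis of the graded dual of $\mathbb C[x_{i,d_i},x_{i,2d_i},\dots]$. This is a subbialgebra of the cocommutative bialgebra $U(\n_0)^*$, and the latter is the tensor product of these subbialgebras. In particular, the weights of color $i$ are the $nd_i\de$, and each carries $p(n)$ irreducibles. Let $L_i$ be the one of weight $d_i\de$. It is cuspidal, since a proper restriction would give a module of color $i$ and smaller weight.

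\begin{Lemma}\label{LProd}
The products $K_1\circ\dots\circ K_\ell$, with $K_i$ irreducible of color $i$, are exactly the irreducible semicuspidal modules, without repetition.
\end{Lemma}

\begin{proof}
Their characters form a basis of $U(\n_0)^*$, so we only need irreducibility. We use induction on the weight. Write the product as $K\circ K'$, with non-trivial factors involving disjoint sets of colors. By induction and the Mackey Theorem, $K\boxtimes K'$ is irreducible and occurs once in the restriction of $K\circ K'$. Let $V$ be a non-zero submodule of $K\circ K'$. By Lemma~\ref{LSign}(ii), $K'\boxtimes K$ occurs in a restriction of $V$. By cocommutativity so does $K\boxtimes K'$. Hence $V$ contains the generating subspace $K\boxtimes K'$.
\end{proof}

\begin{Lemma}\label{LNumber}
If $L$ is $\theta$-cuspidal, then $L^{\circ n}$ has exactly $p(n)$ distinct composition factors.
\end{Lemma}

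\begin{proof}
The matrix $(N_{\la\mu})_{\la,\mu\vdash n}$ is invertible, being the Gram matrix of the complete symmetric functions. By Theorem~\ref{TSchur},
\begin{equation}\label{EGram}
N_{\la\mu}=\sum_K(\dim\ga_\la K)\,[Z^\mu:K].
\end{equation}
So at least $p(n)$ composition factors of $L^{\circ n}$ are not killed by all the $\ga_\la$.

The module $L_i^{\circ n}$ has color $i$. This settles the case $L=L_i$, and shows that all irreducibles $K$ of color $i$ occur in these modules. It also shows that their vectors $(\dim\ga_\la K)_{\la\vdash n}$, formed with the idempotents of $L_i$, are linearly independent.

By Lemma~\ref{LProd}, a general $L$ has a single color $i$. Let its weight be $kd_i\de$. For a composition factor of $L^{\circ n}$, cuspidality of $L$ forces the above vector to be supported on the partitions of $kn$ with all parts divisible by $k$. So there are at most $p(n)$ such factors.
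\end{proof}

These two lemmas prove Theorem 3(i).

\subsection{The projective generator}
Now let the type be arbitrary and $(\be,\be)=0$. The weight $\be'$ of Corollary~\ref{CFund} is orthogonal to its support. So the support is an affine diagram and $\be'$ is a multiple of its null root. By Proposition~\ref{PRefl} and Lemma~\ref{LNumber}, $\IS_n$ has $p(n)$ irreducible modules. By (\ref{EGram}), none is killed by all the $\ga_\la$. Hence $Z$ is a projective generator, and $\End_{S_n}(Z)=\IS_n$ by Morita theory.

By Theorem~\ref{TSchur}, the functor $-\otimes_{\IS_n}M_n$ is fully faithful on the modules $\ga_\la\IS_n$. The regular module is a summand of a sum of these, so $\End_{H_n}(M_n)=\IS_n$. This proves Theorem 2(i).

It remains to see that $b\ne0$. By (\ref{EGram}), a projective $\IS_n$-module is determined by the dimensions of its $\ga_\la$-truncations. So $Z^{(2,1)}\simeq Z^{(1,2)}$, and therefore $P^{(2,1)}\simeq P^{(1,2)}$. Suppose that $b=0$, and let $g$ be the generator of $P^{(2,1)}$. The solutions of $x\si_2=ax$ in $P^{(2,1)}$ are spanned by $g\si_2$ and $g\si_2\si_1$, and they form a proper submodule. So $P^{(1,2)}$ does not map onto $P^{(2,1)}$. This contradiction completes the proof of Theorem 1.

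\section{The Hecke parameters}\label{SPar}

We prove Theorem 3(ii). The weight $d_i\de$ is odd exactly when $r/d_i=4$, so assume that it is even. We must show that $a^2/b=4,0,1$ for $r/d_i=1,2,3$ respectively. We work on a face of rank two, as in \cite{MT,Mu2}. The deformations and intertwiners are in the spirit of \cite{KKK,KP}.

\subsection{First reductions}
The non-scalar $x\in H_2$ with $x^2\in Fx$ are the multiples of $\si_1$ and of $a-\si_1$. The elements $a-\si_k$ again satisfy (\ref{EH}). So $a^2/b$ is independent of choices, and it is preserved by reflections by Proposition~\ref{PRefl}(i). We take $\theta$ balanced and $F$ algebraically closed.

The Dynkin diagram is a tree and each non-constant $Q_{jk}$ has two terms. Rescaling the generators, we make all coefficients equal to $1$. Take a graded $\mathbb Z_{(p)}$-lattice in the module $L_i$ over $\mathbb Q$. Its reduction has color $i$ and a one-dimensional $\ga_1$-truncation, so it is $L_i$ in characteristic $p$. Hence $a$ and $b$ reduce correctly, and we may assume that $\operatorname{char}F=0$.

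For the superalgebra of type $A_{2\ell}^{(2)}$, Kleshchev \cite[Theorem D]{K} proves that $H_n\cong F\Si_n$ for all $n$ and all colors, for a particular convex preorder. Comparing the ranges of semisimplicity gives $t=1$ in every odd characteristic. So $t=1$ in characteristic zero as well. We now exclude this type.

\subsection{A real cuspidal module}
Put $m:=2$ if the type is $A_{2\ell}^{(2)}$ and $i$ is the short end, and $m:=1$ otherwise. Then $\rho:=d_i\de-m\al_i$ is a real root. Let $\theta_0$ vanish on $\de$ and $\al_i$, and be positive on $\al_j$ for the other $j\in I'$. Every positive root $k\de+c\al_i$ satisfies $d_ic\ge-mk$, with equality only for $\rho$.

By Corollary~\ref{CSpan}, there is just one irreducible $\theta_0$-semicuspidal module of each weight $n\rho$. The one of weight $\rho$, say $N$, is $\theta_0$-cuspidal. So no word of $N$ begins or ends in $i$. The module $N^{\circ n}$ is irreducible, since its extremal truncation is one-dimensional.

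The module $L_i$ is $\theta_0$-semicuspidal by Corollary~\ref{CSpan}, so $\eps_i(L_i)\le m$. Its character is non-zero on $x_{i,d_i}$, which is proportional to $e_\rho e_i^m$ modulo $\n_+U$. Hence $\Res_\rho L_i\simeq N\boxtimes L(i^m)$. We take $\bi=\bj\, i^m$, with $\bj$ extremal for $N$, and put $f:=f_\bj$.

Let $C_\al$ be the quotient of $R_\al$ by the idempotents of the words having a prefix with $\theta_0>0$. Put $P:=C_\rho f$ and $A:=fC_\rho f$. By (\ref{EExt}), $A$ is connected. Let $\partial$ be the block crossing on $\bj\bj$.

\begin{Lemma}\label{LAff}
We have $A=F[z]$, with $z$ of degree $(\rho,\rho)$ and parity $|\rho|$. If $\rho$ is even, $z$ can be scaled so that the translates of $z$ and $\partial$ satisfy the nil-Hecke relations in $f^{\otimes n}C_{n\rho}f^{\otimes n}$.
\end{Lemma}

\begin{proof}
Let $u$ span $fN$. As $\End(N\circ N)=F$, the positive part $A_+$ does not kill $\partial(u\otimes u)$ in both tensor positions. Say it acts non-trivially in the second; the other case is symmetric. In $N\circ P$ we have $(1\otimes A_+)\partial(u\otimes f)\subseteq u\otimes A$. This gives a surjection of left $A$-modules $A_+\to A$. It sends some $z$ of the stated degree and parity to $1$.

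So $A_+=Az\oplus J$, and right multiplication by $z$ is injective. The sum $J+Jz+Jz^2+\cdots$ is then direct. Since $A$ is Noetherian, $J=0$ and $A=F[z]$.

The relation $\partial^2=0$ and the braid relation hold by degrees. For $\rho$ even, $\partial z_2-z_1\partial$ and $\partial z_1-z_2\partial$ are scalars, not both zero. Their sum is zero because $\partial^2=0$.
\end{proof}

In $C_{\rho+\al_i}$, let $\phi$ move a strand $i$ from the right of a block of weight $\rho$ to its left, and let $\phi^*$ move it back. Since no word of $N$ begins or ends in $i$, all relevant Mackey filtrations have one term. So Lemma~\ref{LSign}(i) holds for $\phi$ and $\phi^*$ with equality, and $\phi^*\phi$ is a central element of $C_\rho\otimes F[y]$. This tensor product embeds in $C_{\rho+\al_i}$, by its action on $P\circ F[y]$. Write
$$\phi^*\phi\,(f\otimes1)=G(z,y).$$
By degrees, $G$ is a quadratic form if $m=1$, and a combination of $z$ and $y^4$ if $m=2$.

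Let $\Phi^*$ be the product of translates of $\phi^*$ taking $\bi^n$ to $\bj^ni^{mn}$, and let $\Phi$ be the reverse product. For $n=2$ we may take $\si_1=\Phi\,\partial\partial'\,\Phi^*$, where $\partial'$ crosses the two blocks $i^m$. We have
$$\Phi^*\Phi=\pm\prod_{s\le m}G(z_2,y_s)\quad\text{on}\quad f^{\otimes2}N^{\circ2}\boxtimes L(i^{2m}).$$
By degrees, only the part of this product which is linear in $z_2$ contributes to $\si_1^2$.

If $m=2$, that part is a multiple of $z_2(y_1^4+y_2^4)$, which is zero on $L(i^4)$. If $m=1$ and $i$ is odd, then $z$ and $y$ anticommute, so the central element $G$ has no term $zy$. In both cases $a=0$ and $r/d_i=2$, as required. From now on $m=1$, and $i$ and $\rho$ are even.

\begin{Lemma}\label{LRatio}
If $G=c(y-c_1z)(y-c_2z)$ with $cc_1c_2\ne0$, then $t=c_2/c_1$ up to inversion.
\end{Lemma}

\begin{proof}
Put $t':=c_2/c_1$. Let $\partial_z$ and $\partial_y$ be the longest elements of the two nil-Hecke algebras on $\bj^ni^n$, and put $X_n:=\Phi\,\partial_z\partial_y\,\Phi^*$. The module $\Res_{n\rho}M_n\simeq N^{\circ n}\boxtimes L(i^n)$ is irreducible and contains $g_n$. So $X_nv_n\in\ga_\om Z_n$. Comparing leading terms gives $X_2=\si_1$ and $X_3=\si_1\si_2\si_1-b\si_1$. Hence $X_2^2=aX_2$ and $X_3^2=a(a^2-b)X_3$.

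On the other hand $\Phi^*\Phi=\prod_{k<l}G(z_l,y_k)$. So $X_n^2=\chi_nX_n$, where $\chi_n$ is the constant obtained by applying $\partial_z\partial_y$ to this product. Write $\chi_n$ as a sum over $\Si_n\times\Si_n$ and evaluate at $y_k=c_1z_k$. Only the diagonal terms survive. By \cite[III(1.4)]{Mac},
$$\chi_n=\kappa^{\binom n2}\sum_{w\in\Si_n}w\prod_{k<l}\frac{z_k-t'z_l}{z_k-z_l}=\kappa^{\binom n2}\prod_{k=1}^n(1+t'+\dots+t'^{\,k-1}),$$
with $\kappa\neq0$ independent of $n$. Thus $a=\kappa(1+t')$, and $b=\kappa^2t'$ if $a\ne0$. If $a=0$ then $t=t'=-1$.
\end{proof}

\subsection{Central characters}
We find the roots of $G$ by unfolding the Dynkin diagram; compare \cite{We}. Put $x_k:=y_k$ on an even strand and $x_k:=y_k^2$ on an odd one. Regard $Q_{jj'}$ as a polynomial in these variables, and set
$$\mu_{jj'}(x,x'):=\begin{cases}Q_{jj'}(x,x')&\text{if $j\ne j'$},\\(x-x')^{-2}&\text{if $j=j'$ is even},\\(x+x')(x-x')^{-2}&\text{if $j=j'$ is odd}.\end{cases}$$
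In these three cases define $\varphi_k$ to be
$$\psi_k,\qquad\psi_k(x_k-x_{k+1})+1,\qquad\psi_k(x_k-x_{k+1})-(y_k-y_{k+1})$$
respectively. The relations give $\varphi_kx_l=x_{s_k(l)}\varphi_k$, and $\varphi_k^2$ is the numerator of $\mu_{jj'}$. Let $\Gamma$ be the graph on $I\times F$ in which distinct vertices $(j,c)$ and $(j',c')$ are joined if $\mu_{jj'}(c,c')=0$. Give its root lattice the simply laced form.

Consider the ungraded irreducible modules $N_c:=P/P(z-c)$. Polynomials in the $x_k$ which are symmetric for each letter are central. So the eigenvalues of the $x_k$ on $N_1$ form a multiset $\tilde\rho$ of vertices of $\Gamma$, lying over $\rho$. They are not all zero, since $P$ is infinite dimensional and finite over these central elements.

The support of $\tilde\rho$ is connected. Otherwise the $\varphi_k$ would move one part to either end of a word, contradicting cuspidality. So $\tilde\rho$ lies in a component $\tilde\Gamma$ with non-zero labels. In simply laced type, $\tilde\Gamma$ is the Dynkin diagram. In the other even types it is
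$$
\begin{array}{ccccccccc}
B_\ell^{(1)}&C_\ell^{(1)}&F_4^{(1)}&G_2^{(1)}&A_{2\ell-1}^{(2)}&A_{2\ell}^{(2)}&D_{\ell+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\ \hline
D_{\ell+1}^{(1)}&A_{2\ell-1}^{(1)}&E_6^{(1)}&D_4^{(1)}&D_{2\ell}^{(1)}&D_{2\ell+2}^{(1)}&D_{\ell+2}^{(1)}&E_7^{(1)}&E_6^{(1)}
\end{array}
$$
For the last three super types in the table of the introduction it is $D_{2\ell+1}^{(1)}$, $A_{2\ell+1}^{(1)}$ and $D_{2\ell+3}^{(1)}$. In every case the null root $\tilde\de$ lies over $r\de$. If $d_i<r$, the labels of the vertices over $i$ form a coset of the group of $(r/d_i)$-th roots of unity.

Extend $\mu$ multiplicatively to pairs of multisets. We claim that, for generic $y$ and $c$,
\begin{equation}\label{EMu}
\mu(\tilde\rho,(i,y))=\pm G(1,y),\qquad\mu(\tilde\rho_c,\tilde\rho)=\pm(c-1)^{-2},
\end{equation}
where $\tilde\rho_c$ is the multiset of $N_c$. To see this, replace each $\psi_k$ in a block crossing by $\varphi_k$. Modulo terms with fewer crossings, this multiplies the crossing by $\pm\Delta$, where $\Delta^2$ is the denominator of $\mu$. The resulting double crossing is the numerator of $\mu$, up to sign.

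For $\phi$ and $\phi^*$ the terms with fewer crossings vanish, which gives the first formula. For $\partial$ they lie in the parabolic subalgebra. So they preserve the two summands $N_c\boxtimes N_1$ and $N_1\boxtimes N_c$ of $\Res_\rho(N_c\circ N_1)$, while the intertwiner exchanges these summands. Thus the off-diagonal part of $\partial$ has square $\pm\mu(\tilde\rho_c,\tilde\rho)$. By the nil-Hecke relations this square is $-(c-1)^{-2}$.

If $c=s^{\deg z}$, then $\tilde\rho_c$ is obtained from $\tilde\rho$ by multiplying each eigenvalue of $x_k$ by $s^{\deg x_k}$. Comparing orders at $s=1$ in (\ref{EMu}) gives $(\tilde\rho,\tilde\rho)=2$. The first formula shows that $G(1,y)$ has degree two and non-zero roots $c_1,c_2$. It also shows that the multiplicity of $c_1$ is $-(\tilde\rho,(i,c_1))$, and likewise for $c_2$. So both $(i,c_1)$ and $(i,c_2)$ lie in $\tilde\Gamma$.

The vector $\tilde\be:=\tilde\rho+(i,c_1)$ lies over $d_i\de$. If $c_1=c_2$, it has norm $0$, so it is a multiple of $\tilde\de$ and $d_i=r$. If $c_1\ne c_2$, it has norm $2$. Then $d_i\ne r$, for otherwise $\tilde\be-\tilde\de$ would be a real root lying over $0$. In that case $c_2/c_1$ has order $r/d_i\in\{2,3\}$. Lemma~\ref{LRatio} completes the proof of Theorem 3(ii).

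\section{Weights of negative norm}\label{SNeg}

We prove Theorem 2(ii). Put $\nu:=-(\be,\be)>0$. If an irreducible $\IS_n$-module $K$ is killed by all the $\ga_\la$, then so is $K\circ L$, by (\ref{ECount}). So it suffices to rule out that $Z$ is a generator for every $n$. That property says that $\IS_n$ and $S_n$ have the same number of irreducibles, and it is preserved by reflections. By Corollary~\ref{CFund} we may assume that
\begin{equation}\label{EFund}
(\be,\al_i)\le0\qquad(i\in I).
\end{equation}

The algebra $H_n$ is local, so $P^\la$ is indecomposable. Hence $Z^\la$ has an irreducible head $K_\la$, which is the only irreducible $\IS_n$-module not killed by $\ga_\la$. We shift it so that $\ch_qK_\la$ is bar-invariant, and write $K_n$ for $K_{(n)}$. Comparing the dimensions of the $P^\la$, we see that $\ga_\la K_n=0$ for $\la\ne(n)$.

\subsection{A degree estimate}
For a word $\bb$ divided into blocks, normalize the grading of $f_\bb V$ so that $\dim_q1_\bb V$ is $\dim_qf_\bb V$ times the symmetric quantum factorials of the blocks.

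We recall the graded form of the Mackey Theorem, which gives the dimension formula of \cite{KL}. The space $f_\ba Rf_\bb$ is filtered by the matrices $c=(c_{st})$, where $c_{st}$ strands join block $s$ of $\bb$ to block $t$ of $\ba$. The subquotient for $c$ is spanned by elements factoring through one shortest diagram $\psi_c$, with any chosen reduced expression. It lives in degrees at least
$$\deg c:=-\sum(\eta,\eta')-\tfrac12{\sum}'(\eta,\eta').$$
Here $\eta,\eta'$ are the weights of two distinct bundles of strands. The first sum is over the pairs of bundles which cross, and the second is over the pairs with an end in a common block.

Below, the constants in $O(\cdot)$ depend only on $L$, $\theta$ and bounds already fixed. Let $\zeta$ be a prefix weight of $M_n$ with $\theta(\zeta)\ge-\theta(\al_{i_h})$. In any shuffle, the corresponding cut divides only $O(1)$ of the $n$ words of $L$. So $\zeta=k\be+O(1)$ for some $0\le k\le n$. Put $l:=n-k$.

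Call a word \emph{$k$-regular} if it has the form $\mathbf w\,i_1^{b_1}\cdots i_h^{b_h}\,\mathbf w'$, where $b_s=km_s+O(1)$ and $\mathbf w,\mathbf w'$ have length $O(1)$. The letters of $\mathbf w$ and $\mathbf w'$ count as separate blocks. A vector of $\Res_\zeta V$ is \emph{regular} if it lies in $(f_\bb\otimes f_{\bb'})V$, with $\bb$ $k$-regular and $\bb'$ $l$-regular.

\begin{Lemma}\label{LDeg}
{\rm(i)} $\Res_\zeta K_n$ is generated by regular vectors of degree at least $\frac12\nu kl-O(n)$.

{\rm(ii)} There is a constant $C$ such that, if $\Res_\zeta K_\la$ is generated by regular vectors of degree greater than $Cn$, then it is zero.
\end{Lemma}

\begin{proof}
(i) The module $K_n$ is a quotient of $R_{n\be}\ga_n$. The restriction of the latter is a sum of projective modules $Rf_\bb\boxtimes Rf_{\bb'}$, one for each way of splitting the blocks as $nm_s=b_s+b_s'$. Each is generated in the degree $\deg c$ of the splitting. It maps to zero unless $\bb\bb'$ is a shuffle of $n$ words of $L$.

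In such a shuffle, all but $O(1)$ of the words lie inside $\bb$ or inside $\bb'$. If one of these has $m_t$ letters in block $t$ for all $t>s$, then it has at most $m_s$ letters in block $s$. As $b_s+b'_s=nm_s$, descending induction shows that all but $O(1)$ of the words have exactly $m_s$ letters in block $s$. So $b_s=km_s+O(1)$. For $b_s=km_s$ we have $\deg c=\frac12\nu kl$, and (i) follows.

(ii) Let $\ba$ and $\bb$ be $k$-regular. We claim that, for suitable reduced expressions, $\psi_c$ kills $\Res_\zeta K_\la$ unless $c_{ss}=km_s-O(1)$ for all $1\le s\le h$. Suppose that this bound holds for the blocks after $s$. Let $e$ strands enter block $s$ of $\ba$ from the left of block $s$ of $\bb$.

Consider the strands which start to the left of block $s$ and end in block $s$ or later. Begin the reduced expression by moving them up to block $s$, keeping their order. Apart from $O(1)$ stray letters, the word so obtained ends in
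$$i_s^{\,b_s+e}\,i_{s+1}^{b_{s+1}}\cdots i_h^{b_h}.$$
If $\psi_c$ acts non-trivially, this word is a shuffle of $k+O(1)$ words of $L$ and $O(1)$ further letters. Discard the words containing a stray letter. The induction used in (i) now gives $e=O(1)$, and so $c_{ss}=km_s-O(1)$. For a given $c$ we use the largest $s$ at which the bound fails. This proves the claim.

The $h$ large bundles neither cross nor share a block. So $\deg c\ge-O(n)$ for the remaining matrices. The same holds in the second tensor factor. Thus the parabolic subalgebra lowers degrees between regular spaces by at most $O(n)$. For large $C$, the regular spaces containing the generators then lie in positive degrees. By bar-invariance they are zero.
\end{proof}

In particular:
\begin{equation}\label{ENoCut}
\Res_\zeta K_n=0\quad\text{if $k$ and $l$ both exceed a suitable constant.}
\end{equation}

\subsection{Failure of Howe duality}
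Suppose that $Z$ is a generator for every $n$. Then $K_n$ is cuspidal, since $\ga_\la K_n=0$ for $\la\ne(n)$. Let $\tau_n>0$ be the least value of $\theta$ on its proper non-zero suffix weights. We have $\tau_n\le\theta(\al_{i_h})$, and $\tau_n$ is a sum of values of $\theta$ on suffix weights of $L$. So the $\tau_n$ take finitely many values. Let $\tau:=\liminf\tau_n$.

By (\ref{ENoCut}), a cut at which the value $\tau$ is attained lies at bounded distance from one end of the word. So there is a fixed $\xi\in Q_+$ which, for infinitely many $k$, is a suffix weight of $K_k$ with $\theta(\xi)=\tau$, or a prefix weight of $K_k$ with $\theta(\xi)=-\tau$. We treat the first case. For the second, reverse the order of all products below.

Take two such indices $k<l$, with $k$ and $l-k$ large. Put $\zeta:=k\be-\xi$ and $n:=k+l$. By (\ref{ECount}), the only non-zero truncations $\ga_\la(K_k\circ K_l)$ are those for $\la=(k,l),(l,k),(n)$, and each is a line. Hence $K_k\circ K_l$ has head $K_{(k,l)}$, without shift. Its other composition factors are shifts of $K_{(l,k)}$ or $K_n$.

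Apply the Mackey Theorem to $\Res_\zeta$ of $K_k\circ K_l$ and of $K_l\circ K_k$. By minimality of $\tau$, only one of the two factors is cut. By (\ref{ENoCut}) it is not $K_l$. So in both cases there is a single term, in which $K_k$ is cut at $\zeta$ and all of $K_l$ goes to the right.

For $K_l\circ K_k$, this term carries the shift $-(l\be,\zeta)=\nu kl+O(n)$. By Lemma~\ref{LDeg}(i) for $K_k$, it is generated by regular vectors of degree at least $\nu kl-O(n)$. So $\Res_\zeta K_{(l,k)}=0$ by Lemma~\ref{LDeg}(ii). Also $\Res_\zeta K_n=0$. It follows that $\Res_\zeta(K_k\circ K_l)=\Res_\zeta K_{(k,l)}$ has a bar-invariant character.

For each index $k$, fix a word of weight $k\be-\xi$ which occurs as a prefix in $K_k$. Let $B_k\ne0$ be its coefficient in $\ch_qK_k$. This is a bar-invariant character of weight $\xi$. Writing $B:=B_k$ and $Y:=\ch_qK_l$, we have shown that $B\circ Y$ is bar-invariant. Equivalently,
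\begin{equation}\label{EComm}
Y\circ B=q^{-l(\xi,\be)}B\circ Y.
\end{equation}

The graded characters span the quantum shuffle realization of Lusztig's algebra $\mathbf f$. It has a symmetric form for which the letters are orthonormal and $\circ$ is adjoint to deconcatenation. Order $\mathbb Q(q)$ by making $q$ a positive infinitesimal. The form is then positive definite, since the canonical basis is almost orthonormal \cite[Theorem 14.2.3]{Lu}. As $\mathbf f_\xi$ is finite dimensional, we can choose the indices $k,l$ so that also $(B_k,B_l)\ne0$.

Write $\sum Y'\otimes B'$ for the component of weight $(l\be-\xi,\xi)$ of the deconcatenation of $Y$. Put $Y_B:=\sum(B',B)Y'$. By our choice, $Y_B\neq0$. By minimality of $\tau$, the component of $B\circ Y$ of weight $(\xi,l\be)$ is $B\otimes Y$. The component of $Y\circ B$ of weight $(l\be,\xi)$ is
$$Y\otimes B+q^{-(\xi,\xi)}\sum(Y'\circ B)\otimes B'.$$
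Therefore
\begin{align*}
(B\circ Y,B\circ Y)&=(B,B)(Y,Y),\\
(Y\circ B,Y\circ B)&=(B,B)(Y,Y)+q^{-(\xi,\xi)}(Y_B,Y_B).
\end{align*}
Now (\ref{EComm}) gives $q^{-2l(\xi,\be)}>1$, that is, $(\xi,\be)>0$. This contradicts (\ref{EFund}), and Theorem 2(ii) is proved.

\begin{Example}\label{Ex}
{\rm Take even vertices $1,2$ forming a diagram $A_1^{(1)}$, with the parameters of \cite{KM1}. Join an even vertex $3$ to $2$ by a simple edge. The one-dimensional module $L$ with word $12123$ is cuspidal for the values $-1,0,2$ of $\theta$ on $\al_1,\al_2,\al_3$, and $(\be,\be)=-2$. Let $\Lambda$ be the one-dimensional module with word $1212$. Then $\Res_{4\de}M_2\simeq(\Lambda\circ\Lambda)\boxtimes L(3^2)$.

By \cite{KM1}, $\Lambda\circ\Lambda$ corresponds to the $GL_4$-module $\Lambda^2V\otimes\Lambda^2V$, which has three distinct composition factors. By Lemma~\ref{LVertex}, $\IS_2$ has at least three irreducibles. But $H_2=F[\si_1]/(\si_1^2)$ has only two indecomposable modules. Hence $\End_{H_2}(M_2)\ne\IS_2$.}
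\end{Example}

\end{document}
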